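\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nsp}{\nu_{\mathrm{sp}}}
\newcommand{\ndet}{\nu_{\det}}

\begin{document}

\title{\bf Scalar Curvature and Gauss-Bonnet for Arbitrary Metrics on the Noncommutative Two Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the {\it scalar curvature} of the noncommutative two torus for an arbitrary metric, whose entries need not commute, and an arbitrary volume density. We record a local expression for it and compute its trace in closed form. For the Laplace-Beltrami operator that Ha and Ponge attach to a Riemannian metric, the {\it Gauss-Bonnet theorem} holds if and only if the entries of the metric commute, and otherwise the total curvature is strictly negative. On the other hand, each of the two orientations of the torus determines a density for which the theorem holds for {\it every} metric. Up to constants, no other density given by a power series in the metric has this property.
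\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study the {\it scalar curvature} $R$ of the noncommutative two torus for an arbitrary metric $g$, that is, a positive invertible $2\times 2$ matrix over $C^\infty(\mathbb{T}^2_\theta)$, and an arbitrary volume density $\nu$. A conformally flat metric is given by a number $\tau$ in the upper half plane and a Weyl factor $k$. In that case $R$ was computed by Fathizadeh and Khalkhali \cite{FK2} and by Connes and Moscovici \cite{CM}, and its trace is zero by the {\it Gauss-Bonnet theorem} of Connes and Tretkoff \cite{CT} and its extension \cite{FK1}. We show that every metric has a normal form in which $\tau$ is an {\it element of the algebra} with positive imaginary part. We give a local expression for $R$ (Theorem \ref{local}) and a closed formula for its trace (Theorem \ref{total}), for all $g$ and $\nu$.

Our main result (Theorem \ref{GB} below) uses this formula to settle the Gauss-Bonnet problem for general metrics. The answer depends on what replaces $\sqrt{\det g}$. Call $g$ {\it Riemannian} if $g$ and $g^{-1}$ have selfadjoint entries.
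\begin{itemize}
\item With the density $\exp(\frac12\Tr\log g)$ of Ha and Ponge \cite{HP}, the theorem is false. The total curvature of a Riemannian metric vanishes if and only if its entries commute, and it takes every value in $(-\infty,0]$.
\item With the density of Sukochev and Zanin \cite{SZ}, the theorem holds for every Riemannian metric. For a given Riemannian metric, every density not proportional to this one has negative total curvature.
\item There are two densities $\nu_\pm(g)$, exchanged by a reversal of orientation, for which the theorem holds for every metric, Riemannian or not.
\end{itemize}
Theorem \ref{unique} shows that $\nu_\pm$ are, up to constants, the only power series in $g$ with the last property, even if one tests only the metrics of Rosenberg \cite{Ro}. Thus the dependence on the orientation cannot be removed. Theorem \ref{dirac} treats Dirac operators built from an arbitrary elliptic frame.

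The closest earlier results beyond the conformally flat case are the following. Ghorbanpour and Khalkhali \cite{GK} proved a Gauss-Bonnet theorem for metrics whose entries are functions of one selfadjoint element. D\c{a}browski and Sitarz proved one for Dirac operators, up to second order in the perturbation of the frame \cite{DS1} and exactly for the frames $(\delta_1,k\delta_2)$ \cite{DS2}; they conjectured that all the operators of \cite{DS1} have this property. Matrix conformal factors are treated in \cite{KS}. Sukochev and Zanin \cite{SZ} established the heat expansion for Riemannian metrics, with an algorithm for its coefficients. Our local expression is a routine evaluation of that algorithm, in the spirit of \cite{IM,Le}, and it retains one integration over a circle. The substance of the paper lies in the evaluation of the trace. Ponge has announced in lectures Gauss-Bonnet theorems for general Riemannian metrics, and \cite{LP} refers to a paper in preparation on the subject. We have not seen the statements, which may overlap with our affirmative results. By Theorem \ref{GB}, they cannot take the form $\zeta(0)+1=0$ for the Laplace-Beltrami operator of \cite{HP}.

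No computer calculation is needed. We write the Laplacian as a product of two first order operators plus a potential, as in Laplace's classical method. The factors come from the spectral factorization of the principal symbol, familiar for matrix polynomials \cite{GLR} and Riccati equations \cite{Wi}. The product contributes nothing to the total curvature, because the inverse symbol of each factor is holomorphic in a half plane. This step is a variational argument, like the one used for conformal factors in \cite{CM}. Behind it is the additivity of the residue of the logarithm \cite{Sc}.

Section \ref{prel} contains the normal form and the densities $\nu_\pm$. The scalar curvature is defined and expressed locally in Section \ref{curv}. Its trace is computed in Section \ref{comp}, and the consequences are collected in Section \ref{results}.

\section{Preliminaries}\label{prel}

\subsection{The irrational rotation algebra.}

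Fix an irrational $\theta$. Let $A_\theta$ be the $C^*$-algebra generated by unitaries with $VU=e^{2\pi i\theta}UV$. We write $\A=A_\theta^\infty$ for its smooth subalgebra, $\ft$ for its normalized trace, and $\mathcal H_0$ for the completion with respect to $\langle x,y\rangle=\ft(y^*x)$. Elements of $\A$ act on $\mathcal H_0$ by left multiplication. The derivations $\delta_1,\delta_2$ multiply $U^{n_1}V^{n_2}$ by $n_1,n_2$. They satisfy $\ft\circ\delta_j=0$ and $\delta_j(x^*)=-\delta_j(x)^*$, and only scalars are annihilated by both. The algebras $\A$ and $M_2(\A)$ are closed under holomorphic functional calculus. The algebra $A_\theta$ is simple, and its weak closure is a $\mathrm{II}_1$ factor.

We write $x>0$ if $x$ is positive and invertible. Repeated indices $i,j$ are summed over $1,2$.

\subsection{Metrics and Laplacians.}

A {\it metric} is a matrix $g>0$ in $M_2(\A)$, and $g^{ij}$ are the entries of $g^{-1}$. We call $g$ {\it real} if its entries are selfadjoint; these are the metrics of \cite{Ro}. Following \cite{HP,SZ}, we call $g$ {\it Riemannian} if both $g$ and $g^{-1}$ have selfadjoint entries. A {\it density} is an element $\nu>0$ of $\A$. Put
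\begin{equation}\label{lap}
a=\nu^{1/2}g^{-1}\nu^{1/2},\qquad P=\delta_i\,a^{ij}\,\delta_j,\qquad \triangle_{g,\nu}=\nu^{-1/2}P\,\nu^{-1/2}.
\end{equation}
The operator $\triangle_{g,\nu}$ on $\mathcal H_0$ is unitarily equivalent to the Laplace-Beltrami operator $\nu^{-1}P$ of \cite{HP}. It is nonnegative, with kernel $\mathbb{C}\nu^{1/2}$. The densities chosen in \cite{HP} and \cite{SZ} are, respectively,
\[
\ndet=\exp\big(\tfrac12\Tr\log g\big),\qquad
\nsp=\frac1\pi\int_{\R^2}e^{-g^{ij}\xi_i\xi_j}d\xi=\frac1{2\pi}\int_{S^1}(g^{ij}\omega_i\omega_j)^{-1}d\omega .
\]
Here $\Tr:M_2(\A)\to\A$ is the sum of the diagonal entries. Both equal $\sqrt{\det g}$ if $g$ is real with commuting entries.

\subsection{Conformal structures.}

Let $\tau=\tau_1+i\tau_2\in\A$, with $\tau_1$ selfadjoint and $\tau_2>0$. Its spectrum lies in the open upper half plane. Put
\[
G(\tau)=\begin{pmatrix}\tau_2^{-1}&\tau_2^{-1}\tau_1\\ \tau_1\tau_2^{-1}&\tau_1\tau_2^{-1}\tau_1+\tau_2\end{pmatrix},\qquad
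J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Multiplying out, one finds $G(\tau)^{-1}=JG(\tau)J$ and
\begin{equation}\label{rankone}
G(\tau)+J=\binom{1}{\tau^*}\tau_2^{-1}\,(1,\tau),\qquad G(\tau)-J=\binom{1}{\tau}\tau_2^{-1}\,(1,\tau^*).
\end{equation}
Since $\|e^{it\tau}\|$ decays exponentially as $t\to+\infty$, the map $S_\tau(y)=i(\tau^*y-y\tau)$ is bijective on $\A$, with inverse
\begin{equation}\label{sylv}
S_\tau^{-1}(x)=\int_0^\infty e^{-it\tau^*}x\,e^{it\tau}\,dt .
\end{equation}
In particular $S_\tau^{-1}$ preserves both $x\geq0$ and $x>0$.

\begin{lemma}\label{normal}
For each $a>0$ in $M_2(\A)$ there is a unique triple $(\tau,w,m)$ in $\A$, with $\tau_2>0$, $w>0$ and $m=m^*$, such that
\begin{equation}\label{nf}
a=w^{1/2}G(\tau)w^{1/2}-mJ .
\end{equation}
One has $w^{-1}=\frac1{2\pi}\int_{S^1}(a^{ij}\omega_i\omega_j)^{-1}d\omega$. The elements $\rho_\pm(a)=m\pm w$ are the largest and the smallest selfadjoint $\rho\in\A$ with $a+\rho J\geq 0$. Moreover $\pm\rho_\pm(a)>0$, and $\rho_\pm(x^*ax)=x^*\rho_\pm(a)x$ for every invertible $x\in\A$.
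\end{lemma}

\begin{proof}
Write $\beta=a^{11}$, $c=a^{12}+a^{21}$, $e=a^{22}$ and $p(t)=\beta t^2+ct+e$, so that $p(t)>0$ for real $t$. Define $w>0$ by the formula in the statement; equivalently, $w^{-1}=\frac1\pi\int_\R p(t)^{-1}dt$. Let
\[
C=\begin{pmatrix}0&1\\-\beta^{-1}e&-\beta^{-1}c\end{pmatrix}.
\]
The matrix $t-C$ is invertible exactly when $p(t)$ is, and then
\begin{equation}\label{compan}
(t-C)^{-1}\binom{0}{\beta^{-1}}=\binom{p(t)^{-1}}{t\,p(t)^{-1}} .
\end{equation}
So $C$ has no real spectrum. Let $\Pi_\pm$ be its Riesz idempotents for the upper and lower half planes, and let $v_\pm=\Pi_\pm\binom{0}{\beta^{-1}}$. Integrating \eqref{compan}, we see that the first entry of $v_\pm$ is $\pm w^{-1}/2i$. We can therefore define $Z_\pm\in\A$ by
\[
v_\pm=\pm\binom{1}{-Z_\mp}\frac{w^{-1}}{2i}.
\]
From $v_++v_-=\binom{0}{\beta^{-1}}$ we get $Z_+-Z_-=2i\beta^{-1}w$. Hence the matrix $M$ with columns $\binom{1}{-Z_-}$ and $\binom{1}{-Z_+}$ is invertible, and $M^{-1}\Pi_+M=\diag(1,0)$. It follows that $M^{-1}CM$ is diagonal, and the first row of $CM$ shows that it equals $\diag(-Z_-,-Z_+)$. Thus $Z_+$ has its spectrum in the upper half plane and $Z_-$ in the lower one. By \eqref{compan},
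\begin{equation}\label{pf}
p(t)^{-1}=\frac1{2i}\big((t+Z_-)^{-1}-(t+Z_+)^{-1}\big)w^{-1}.
\end{equation}

By Liouville's theorem, a decomposition of $p(t)^{-1}$ into two parts which vanish at infinity and are holomorphic on the two closed half planes is unique. Comparing \eqref{pf} with its adjoint, we get $wZ_-=Z_+^*w$. Put $\tau=w^{1/2}Z_+w^{-1/2}$. Then $\tau^*=w^{1/2}Z_-w^{-1/2}$ and $\tau_2=w^{1/2}\beta^{-1}w^{1/2}>0$, and \eqref{pf} becomes
\[
p(t)=w^{1/2}(t+\tau^*)\tau_2^{-1}(t+\tau)w^{1/2}.
\]
By \eqref{rankone}, the selfadjoint matrix $a-w^{1/2}G(\tau)w^{1/2}$ has zero quadratic form on $\R^2$, so it equals $-mJ$ with $m=m^*$. Conversely, any triple satisfying \eqref{nf} leads to a decomposition \eqref{pf}, which determines $w$ and $\tau$.

By \eqref{rankone} we have
\begin{equation}\label{factor}
a+\rho_\pm J=\binom{1}{Z_\pm^*}\beta\,(1,Z_\pm)\geq0 .
\end{equation}
The column $v=w^{-1/2}\binom{-\tau}{1}$ is annihilated by $a+\rho_+J$. So for selfadjoint $\rho$,
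\[
v^*(a+\rho J)v=S_\tau\big(w^{-1/2}(\rho_+-\rho)w^{-1/2}\big).
\]
By \eqref{sylv}, $a+\rho J\ge0$ implies $\rho\le\rho_+$, and the case $\rho=0$ gives $\rho_+>0$. Conjugation of $a$ by $\diag(1,-1)$ changes the triple to $(-\tau^*,w,-m)$, which yields the statements about $\rho_-$. The last assertion follows from the extremal property.
\end{proof}

For a metric $g$, denote the triple of $g^{-1}$ by $(\tau_g,k^2,m_g)$, with $k>0$. Then $\nsp=k^{-2}$. We define two further densities by
\[
\nu_\pm=\nu_\pm(g)=(k^2\pm m_g)^{-1}.
\]
They are exchanged by the reflection $g\mapsto\diag(1,-1)\,g\,\diag(1,-1)$. For the matrix $a$ of \eqref{lap}, Lemma \ref{normal} gives
\begin{equation}\label{rho}
\rho_\pm(a)=\pm\,\nu^{1/2}\nu_\pm^{-1}\nu^{1/2},\qquad w=\nu^{1/2}\nsp^{-1}\nu^{1/2}.
\end{equation}

\begin{lemma}\label{riem}
A real metric is Riemannian if and only if $\nu_+=\nu_-$. The Riemannian metrics are exactly those with $g^{-1}=kG(\tau)k$, where $k>0$ and $\tau$ is normal with $\tau_2>0$.
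\end{lemma}

\begin{proof}
Suppose that $m_g=0$, and write $\tau=\tau_g$. The off-diagonal entries of $g$ are $-k^{-1}\tau_1\tau_2^{-1}k^{-1}$ and its adjoint. So $g$ is real if and only if $\tau$ is normal, and then $g$ is Riemannian.

Conversely, let $g$ be Riemannian and $x=(g^{11})^{-1/2}$. Then $xg^{-1}x=\left(\begin{smallmatrix}1&c\\c&e\end{smallmatrix}\right)$ with $c,e$ selfadjoint. The off-diagonal entry $-c(e-c^2)^{-1}$ of its inverse is selfadjoint, so $c$ and $e$ commute. The triple of this matrix is therefore $(c+id,d,0)$ with $d=(e-c^2)^{1/2}$. The last assertion of Lemma \ref{normal} gives $m_g=0$.
\end{proof}

\subsection{The spectral triple of a metric.}\label{triple}

Take $\nu=\nu_+$, so that $\rho_+(a)=1$. Since $\delta_iJ_{ij}\delta_j=0$, formula \eqref{factor} gives
\[
\triangle_{g,\nu_+}=\partial_g^*\partial_g,\qquad \partial_g=\beta^{1/2}(\delta_1+Z_+\delta_2)\,\nu_+^{-1/2}.
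\]
The operator $\left(\begin{smallmatrix}0&\partial_g^*\\ \partial_g&0\end{smallmatrix}\right)$ is elliptic and has bounded commutators with right multiplications by $\A$. It thus defines an even spectral triple over $\A^{\mathrm{op}}$. If $g^{-1}=kG(\tau)k$ is Riemannian, then $\partial_g=\tau_2^{-1/2}(\delta_1+\tau\delta_2)k$. For scalar $\tau$, the operators $\partial_g^*\partial_g$ and $\partial_g\partial_g^*$ are the two Laplacians $k\partial^*\partial k$ and $\partial^*k^2\partial$ of \cite{FK2}, divided by $\tau_2$.

\section{Scalar Curvature}\label{curv}

We call an operator
\[
Q=q^{ij}\delta_i\delta_j+\ell^j\delta_j+v,\qquad q^{ij}=q^{ji},
\]
with coefficients in $\A$, {\it admissible} if $q(\xi)=q^{ij}\xi_i\xi_j>0$ for all real $\xi\neq0$. We write $\ell=\ell^j\xi_j$ and $q^j=\partial q/\partial\xi_j$. For example, $\triangle_{g,\nu}$ is admissible. With $\kappa_j=\nu^{1/2}\delta_j(\nu^{-1/2})$, its coefficients are
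\begin{equation}\label{coef}
\begin{gathered}
q^{ij}=\tfrac12(g^{ij}+g^{ji}),\qquad \ell^j=\delta_i(g^{ij})+\kappa_i^*g^{ij}+g^{ji}\kappa_i,\\
v=\delta_i(g^{ij}\kappa_j)+\kappa_i^*g^{ij}\kappa_j .
\end{gathered}
\end{equation}

\subsection{Symbols with parameter.}

A smooth function $f:(\R^2\times[0,\infty))\setminus\{0\}\to\A$ has {\it degree} $d$ if $f(\lambda\xi,\lambda^2s)=\lambda^df(\xi,s)$ for $\lambda>0$. Let $\mathcal S$ be the space of formal sums of such functions, with integer degrees bounded above. It is an associative algebra under the product of Connes' calculus \cite{Co,HLP},
\[
f\#h=\sum_\gamma\frac1{\gamma!}\,\partial_\xi^\gamma(f)\,\delta^\gamma(h).
\]
We identify differential operators with their symbols. Setting $s=0$ is a homomorphism onto its image in the algebra $\mathcal S_0$ of formal classical symbols on $\R^2\setminus\{0\}$. Elliptic differential operators are invertible in $\mathcal S_0$.

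If $Q$ is admissible, then $Q+s$ has an inverse $b=b_0+b_1+\cdots$ in $\mathcal S$, with $b_n$ of degree $-2-n$. With $r=(q+s)^{-1}$ and $L=\ell+q^j\delta_j$, its terms are
\begin{equation}\label{rec}
b_0=r,\qquad b_1=-rL(r),\qquad b_2=-rQ(r)-rL(b_1).
\end{equation}
The {\it scalar curvature} and the {\it total curvature} of $Q$ are
\[
R(Q)=\int_{\R^2}b_2(\xi,1)\,d\xi,\qquad T(Q)=\ft(R(Q)).
\]

A formally nonnegative admissible operator is elliptic, so its closure is selfadjoint with compact resolvent \cite{HLP}. For such operators, the next statement shows that $R(Q)$ is the spectral invariant of \cite{CM,FK2}. It is standard, and we include the argument of \cite{SZ} to cover all the operators that we need.

\begin{proposition}\label{heat}
Let $Q\geq0$ be admissible. There is $R_0\in\A$ such that, for $x\in\A$ and $t\to0^+$,
\[
\Trace(xe^{-tQ})=t^{-1}\ft(xR_0)+\ft(xR(Q))+O(t^{1/2}).
\]
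Hence $T(Q)=\zeta_Q(0)+\dim\ker Q$, where $\zeta_Q(z)=\Trace(Q^{-z})$.
\end{proposition}

\begin{proof}
For $n\in\mathbb Z^2$, conjugate $Q$ by right multiplication by $U^{n_1}V^{n_2}$. The result is $Q_n=q(n)+L(n)+Q\geq0$, and
\[
\Trace(xe^{-tQ})=\sum_n\ft\big(x\,e^{-tQ_n}(1)\big).
\]
Formulas \eqref{rec} extend to $|\arg s|\le3\pi/4$. For such $s$ with $|s|\ge1$ they give
\[
(Q_n+s)(b_0+b_1+b_2)(n,s)=1+O\big((|n|+|s|^{1/2})^{-3}\big),
\]
while $\|(Q_n+s)^{-1}\|=O(|s|^{-1})$. Let $\Gamma$ be the boundary of $\{|s|>1,\ |\arg s|<3\pi/4\}$, oriented upwards. Using $e^{-tQ_n}=\frac1{2\pi i}\int_\Gamma e^s(tQ_n+s)^{-1}ds$, we obtain in $\mathcal H_0$
\[
e^{-tQ_n}(1)=\sum_{l=0}^2t^{l/2}E_l(t^{1/2}n)+O\big((|n|+t^{-1/2})^{-3}\big),
\]
where $E_l(\xi)=\frac1{2\pi i}\int_\Gamma e^sb_l(\xi,s)\,ds$. The errors add up to $O(t^{1/2})$. Moving the contour to $\operatorname{Re}s\le-c|\xi|^2$ shows that the $E_l$ are Schwartz functions, so Poisson summation replaces their sums by $t^{-1}\int E_l$. The function $E_1$ is odd. Finally, $\int b_2(\xi,s)d\xi=s^{-1}R(Q)$ by homogeneity and analytic continuation, so $\int E_2=R(Q)$. The last assertion follows by the Mellin transform.
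\end{proof}

We say that {\it Gauss-Bonnet holds} for $Q$ if $T(Q)=0$. For $\triangle_{g,\nu}$ this means $\zeta(0)+1=0$. We abbreviate $T(g,\nu)=T(\triangle_{g,\nu})$.

\subsection{Local expression for scalar curvature.}

Each direction $\omega\in S^1$ has its own modular operator $\Delta(x)=q(\omega)^{-1}xq(\omega)$. For $c_1,\dots,c_n\in\A$ put
\begin{gather*}
[c_1|\cdots|c_n]=q(\omega)^{-n}F_n(\Delta_{(1)},\dots,\Delta_{(n)})(c_1\cdots c_n),\\
F_n(u_1,\dots,u_n)=(-1)^{n-1}\log[1,\,u_1,\,u_1u_2,\,\dots,\,u_1\cdots u_n].
\end{gather*}
Here $\Delta_{(l)}$ acts on the $l$-th factor, and $\log[\cdots]$ is the divided difference of the logarithm. In the next theorem, subscripts on $q$, $q^j$ and $\ell$ denote derivatives; for instance $q_{ij}=\delta_i\delta_j(q)$ and $q^j_i=\delta_i(q^j)$.

\begin{theorem}\label{local}
For every admissible $Q$, and in particular for the coefficients \eqref{coef} of any metric and density,
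\begin{align*}
R(Q)=\frac12\int_{S^1}\Big\{&-[v]+[\ell|\ell]+[\ell^j|q_j]+[q^j|\ell_j]+[q^{ij}|q_{ij}]-2[q^{ij}|q_i|q_j]\\
&-[\ell|q^j|q_j]-[q^j|\ell|q_j]-[q^j|q_j|\ell]-[q^i|q^j|q_{ij}]-[q^i|q^j_i|q_j]\\
&+[q^i|q_i|q^j|q_j]+[q^i|q^j|q_i|q_j]+[q^i|q^j|q_j|q_i]\Big\}\,d\omega .
\end{align*}
\end{theorem}

\begin{proof}
Since $\delta_j(r)=-rq_jr$, we have
\[
b_1=-r\ell r+rq^jrq_jr,\qquad Q(r)=vr-\ell^jrq_jr-q^{ij}rq_{ij}r+2q^{ij}rq_irq_jr .
\]
Insert these in $b_2=-rQ(r)-r\ell b_1-rq^i\delta_i(b_1)$. The result is the expression in braces, with $rc_1r\cdots c_nr$ in place of $[c_1|\cdots|c_n]$. Homogeneity gives
\[
R(Q)=\frac12\int_{S^1}\int_0^\infty b_2(\omega,s)\,ds\,d\omega .
\]
It remains to apply the rearrangement lemma of \cite{CM,Le} in the form $\int_0^\infty rc_1r\cdots c_nr\,ds=[c_1|\cdots|c_n]$. This identity follows from $xq=q\Delta(x)$ and from $\int_0^\infty\prod_{l=0}^n(s+x_l)^{-1}ds=(-1)^{n-1}\log[x_0,\dots,x_n]$.
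\end{proof}

The theorem applies to both halves of the Laplacian of Subsection \ref{triple}, so it also gives the chiral curvature $R(\partial_g^*\partial_g)-R(\partial_g\partial_g^*)$. In the conformally flat case, $\Delta$ does not depend on $\omega$. For example, when $Q=k(\delta_1^2+\delta_2^2)k$, the terms containing second derivatives of $k$ add up to $\pi f_1(\Delta)(k^{-1}(\delta_1^2+\delta_2^2)(k))$, where
\[
f_1(u)=-F_1(u)+(3+u^{1/2})F_2(1,u)-2(1+u^{1/2})F_3(1,1,u)
\]
is the function of the same name in \cite{FK2}.

\section{Computation of the Total Scalar Curvature}\label{comp}

\subsection{A variation formula.}

Write $f_{(d)}$ for the component of degree $d$ of a symbol. Define
\[
I(f)=\int_{\R^2}\ft\big(f_{(-4)}(\xi,1)\big)d\xi\quad\text{on }\mathcal S,\qquad
\res(f)=\int_{S^1}\ft\big(f_{(-2)}(\omega)\big)d\omega\quad\text{on }\mathcal S_0 .
\]
The second functional is the noncommutative residue of \cite{FW}. Both are traces. Indeed, integration by parts shows that $\ft(\partial_\xi^\gamma f\,\delta^\gamma h)-\ft(\delta^\gamma f\,\partial_\xi^\gamma h)$ is a divergence in $\xi$. In the first case the vector field is $O(|\xi|^{-3})$. In the second it is homogeneous of degree $-1$, so its divergence has integral zero over $S^1$.

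\begin{lemma}\label{var}
For a smooth family $Q_\varepsilon$ of admissible operators,
\[
\frac{d}{d\varepsilon}T(Q_\varepsilon)=-\frac12\res\big(\dot Q_\varepsilon\#Q_\varepsilon^{-1}\big).
\]
If $Q_\varepsilon$ is a product of smooth families $D_1,\dots,D_n$ of elliptic differential operators, the right side equals $-\frac12\sum_l\res(\dot D_l\#D_l^{-1})$. Factors of order zero contribute nothing to this sum.
\end{lemma}

\begin{proof}
We have $T=I(b)$, $\dot b=-b\#\dot Q\#b$ and $\partial_sb=-b\#b$. Since $I$ is a trace,
\[
\dot T=I\big(\partial_s(\dot Q\#b)\big)=\int_{\R^2}\partial_sf(\xi,1)\,d\xi,\qquad f=\ft\big((\dot Q\#b)_{(-2)}\big).
\]
Euler's identity for $f$ reads $2s\,\partial_sf=-\operatorname{div}_\xi(\xi f)$. Therefore
\[
\dot T=-\frac12\lim_{\lambda\to\infty}\int_{S^1}\lambda^2f(\lambda\omega,1)\,d\omega=-\frac12\int_{S^1}f(\omega,0)\,d\omega ,
\]
which is the first assertion. The second follows from the Leibniz rule and the trace property of $\res$. For a factor of order zero, $\dot D_l\#D_l^{-1}$ lies in $\A$ and has no component of degree $-2$.
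\end{proof}

Applying the lemma to $\nu^{-\varepsilon/2}P\nu^{-\varepsilon/2}$, we get $T(g,\nu)=T(P)$.

\subsection{Products of first order operators.}

\begin{proposition}\label{product}
Let $Z,\beta,f,f',W\in\A$, with $\beta>0$. Suppose that the spectrum of $Z$ lies in the open upper half plane or in the open lower half plane. Then
\[
Q=(\delta_1+Z^*\delta_2+f')\,\beta\,(\delta_1+Z\delta_2+f)+W
\]
is admissible, and $T(Q)=-\frac12\int_{S^1}\ft\big(q(\omega)^{-1}W\big)d\omega$.
\end{proposition}

\begin{proof}
The principal symbol is $(\xi_1+Z\xi_2)^*\beta(\xi_1+Z\xi_2)>0$. Scaling $W$ to zero and using Lemma \ref{var}, we are reduced to proving $T(Q)=0$ when $W=0$.

Deform $(Z,\beta,f,f')$ linearly to $(\pm i,1,0,0)$, with the sign of the given half plane. By the spectral mapping theorem, the hypotheses hold along the path. Its end point is $\delta_1^2+\delta_2^2$, for which $b_2=0$. By Lemma \ref{var}, it suffices to show that $\res(E\#D^{-1})=0$ whenever $E$ is a differential operator and $D=\delta_1+Z\delta_2+f$, with the spectrum of $Z$ in one half plane. This covers the left factor as well.

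The component $\phi=(E\#D^{-1})_{(-2)}$ is a finite sum of products of elements of $\A$, powers of $\xi_1,\xi_2$, and copies of $(\xi_1+Z\xi_2)^{-1}$. So each of the functions $t\mapsto\phi(t,\pm1)$ is holomorphic on a neighbourhood of one of the two closed half planes, and is $O(|t|^{-2})$ there. By homogeneity and Cauchy's theorem,
\[
\int_{S^1}\phi(\omega)\,d\omega=\int_\R\big(\phi(t,1)+\phi(t,-1)\big)dt=0 .\qedhere
\]
\end{proof}

\subsection{The computation for $\triangle_{g,\nu}$.}

On pairs $\alpha=(\alpha_1,\alpha_2)$ of skew-adjoint elements of $\A$, define a complex valued, real bilinear form by
\[
B_\tau(\alpha,\alpha')=-\ft\Big((\alpha'_1+\alpha'_2\tau^*)\,S_\tau^{-1}(\alpha_1+\alpha_2\tau)\Big).
\]

\begin{lemma}\label{pos}
The element $y=S_\tau^{-1}(\alpha_1+\alpha_2\tau)$ satisfies
\begin{equation}\label{system}
y+y^*=i\alpha_2,\qquad y^*\tau+\tau^*y=-i\alpha_1 ,
\end{equation}
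and $B_\tau(\alpha,\alpha)=2\,\ft(y^*\tau_2y)$. In particular $B_\tau(\alpha,\alpha)>0$ unless $\alpha=0$.
\end{lemma}

\begin{proof}
Consider the system $y+y'=i\alpha_2$, $y'\tau+\tau^*y=-i\alpha_1$. Eliminating $y'$ gives $S_\tau(y)=\alpha_1+\alpha_2\tau$, so there is exactly one solution $(y,y')$. Since $i\alpha_j$ is selfadjoint, $(y'^*,y^*)$ is also a solution, and thus $y'=y^*$. By \eqref{system},
\[
\alpha_1+\alpha_2\tau^*=-2y^*\tau_2+i[\tau^*,y].
\]
Multiply by $y$ and use $\ft([\tau^*,y]\,y)=0$ to obtain the formula. If $y=0$, then $\alpha=0$ by \eqref{system}.
\end{proof}

\begin{theorem}\label{total}
Let $g$ be any metric and $\nu$ any density. Let $(\tau,w,m)$ be the triple of $a=\nu^{1/2}g^{-1}\nu^{1/2}$, and put $\alpha^\pm_j=w^{-1/2}\delta_j(m\pm w)\,w^{-1/2}$. Then
\begin{align*}
T(g,\nu)&=\frac\pi2\,B_\tau(\alpha^+,\alpha^-)\\
&=-\frac\pi2\int_0^\infty\ft\Big((\alpha_1^-+\alpha_2^-\tau^*)\,e^{-it\tau^*}(\alpha_1^++\alpha_2^+\tau)\,e^{it\tau}\Big)dt .
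\end{align*}
\end{theorem}

\begin{proof}
Put $\beta=w^{1/2}\tau_2^{-1}w^{1/2}$, $Z=w^{-1/2}\tau w^{1/2}$ and $D=\delta_1+Z\delta_2$. By \eqref{factor},
\[
P=D^*\beta D-\delta_i\,\rho_+J_{ij}\,\delta_j=D^*\beta D+i\delta_2(\rho_+)\,\delta_1-i\delta_1(\rho_+)\,\delta_2 .
\]
Let $y=S_\tau^{-1}(\alpha_1^++\alpha_2^+\tau)$ and $u=w^{1/2}yw^{1/2}$. Equations \eqref{system} become
\[
u+u^*=i\delta_2(\rho_+),\qquad u^*Z+Z^*u=-i\delta_1(\rho_+).
\]
On the other hand,
\begin{align*}
(D+\beta^{-1}u)^*\beta(D+\beta^{-1}u)={}&D^*\beta D+(u+u^*)\delta_1+(u^*Z+Z^*u)\delta_2\\
&+\delta_1(u)+\delta_2(Z^*u)+u^*\beta^{-1}u .
\end{align*}
Hence $P=(D+\beta^{-1}u)^*\beta(D+\beta^{-1}u)+W$, where
\[
W=-\delta_1(u)-\delta_2(Z^*u)-u^*\beta^{-1}u .
\]
Proposition \ref{product} and the formula for $w^{-1}$ in Lemma \ref{normal} give $T(P)=-\pi\,\ft(w^{-1}W)$. Integrate by parts, and set $\eta_j=w^{-1/2}\delta_j(w)w^{-1/2}$. Using Lemma \ref{pos}, we find
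\[
T(P)=\pi\,\ft\big((\eta_1+\eta_2\tau^*)y\big)+\pi\,\ft(y^*\tau_2y)=-\pi B_\tau(\alpha^+,\eta)+\frac\pi2B_\tau(\alpha^+,\alpha^+).
\]
Since $\alpha^+-2\eta=\alpha^-$, this is the first formula. The second follows from \eqref{sylv}.
\end{proof}

\section{The Gauss-Bonnet Theorem}\label{results}

\subsection{Laplace-Beltrami operators.}

To compare $\ndet$ with $\nsp$ we need the exponential metric increasing property (see \cite{Bh} for matrices), together with its equality case. Let $\|\cdot\|_2$ be the Hilbert norm on $M_2(\A)$ defined by the faithful trace $\ft\circ\Tr$.

\begin{lemma}\label{emi}
For $x,y>0$ in $M_2(\A)$ we have $\|\log(xyx)-2\log x\|_2\le\|\log y\|_2$. If equality holds, then $x$ and $y$ commute.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(t)=xy^tx$. The element $\gamma^{-1/2}\dot\gamma\gamma^{-1/2}$ is the conjugate of $\log y$ by the unitary $\gamma^{-1/2}xy^{t/2}$, so its norm is $\|\log y\|_2$. We have
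\[
\frac d{dt}\log\gamma=\int_0^\infty(\gamma+s)^{-1}\dot\gamma(\gamma+s)^{-1}ds=\varphi(\operatorname{ad}\log\gamma)\big(\gamma^{-1/2}\dot\gamma\gamma^{-1/2}\big),
\]
where $\varphi(\lambda)=\frac{\lambda/2}{\sinh(\lambda/2)}$. The operator $\operatorname{ad}\log\gamma$ is bounded and selfadjoint for $\|\cdot\|_2$, and $0<\varphi(\lambda)<1$ for real $\lambda\ne0$. Integration over $[0,1]$ gives the inequality. In the case of equality, continuity forces $\|\frac d{dt}\log\gamma\|_2=\|\log y\|_2$ at $t=0$. By the spectral theorem, $\log y$ then lies in the kernel of $\operatorname{ad}\log x$.
\end{proof}

\begin{theorem}\label{GB}
Let $\theta$ be irrational and let $g$ be a metric on $\mathbb T^2_\theta$.
\begin{enumerate}
\item[(i)] $T(g,\nu_+)=T(g,\nu_-)=0$.
\item[(ii)] $T(g,\nsp)\ge0$, with equality if and only if $\nu_+$ and $\nu_-$ are proportional.
\item[(iii)] If $g$ is Riemannian, then $\nu_+=\nu_-=\nsp$, and $T(g,\nu)\le0$ for every density $\nu$. Equality holds if and only if $\nu$ is a constant multiple of $\nsp$.
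\item[(iv)] If $g$ is Riemannian, then $T(g,\ndet)=0$ if and only if the entries of $g$ commute with each other. As $g$ ranges over the Riemannian metrics, $T(g,\ndet)$ ranges over all of $(-\infty,0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem \ref{total}, Lemma \ref{pos} and \eqref{rho}.

(i) For $\nu=\nu_\pm$ we have $\rho_\pm(a)=\pm1$, so $\alpha^\pm=0$.

(ii) For $\nu=\nsp$ we have $w=1$, so $\alpha^+=\alpha^-=(\delta_1m,\delta_2m)$. Thus $T\ge0$, with equality if and only if $m=k^{-1}m_gk^{-1}$ is a scalar. This is the case exactly when $k^2+m_g$ and $k^2-m_g$ are proportional.

(iii) By Lemma \ref{riem} we have $m_g=0$, and hence $m=0$. So
\begin{equation}\label{neg}
T(g,\nu)=-\frac\pi2B_\tau(\eta,\eta),\qquad \eta_j=w^{-1/2}\delta_j(w)w^{-1/2}.
\end{equation}
This is at most zero, and it vanishes if and only if $w=\nu^{1/2}\nsp^{-1}\nu^{1/2}$ is a scalar.

(iv) If the entries commute, then $\ndet=\nsp$ and (iii) applies. Conversely, suppose that $T(g,\ndet)=0$. Write $g^{-1}=kGk$ with $G=G(\tau_g)$. The entries of $G$ commute and $\det G=1$, so $H_0=\log G$ satisfies $\Tr H_0=0$. By (iii), $\Tr\log g^{-1}=4\log k+c$ for a scalar $c$. The Fuglede-Kadison determinant is multiplicative \cite{FuK}, which gives
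\[
\ft\,\Tr\log(kGk)=4\,\ft(\log k)+\ft\,\Tr H_0 .
\]
Hence $c=0$. Put $h=\diag(2\log k,2\log k)$ and $H=\log g^{-1}-h$. Then $\Tr H=\Tr H_0=0$, so both $H$ and $H_0$ are orthogonal to $h$. Lemma \ref{emi}, applied to the pairs $(k,G)$ and $(k^{-1},g^{-1})$, gives
\[
\|H\|_2\le\|H_0\|_2,\qquad \|H_0+h\|_2\le\|H+h\|_2 .
\]
By orthogonality, the second inequality says that $\|H_0\|_2\le\|H\|_2$. So equality holds in the first, and $k$ commutes with $G$. Therefore the entries of $g^{-1}$, and those of $g$, commute.

For the last assertion, take a Riemannian $g$ with noncommuting entries, such as $\diag(e^{U+U^*},e^{V+V^*})$, and let $\nu=\ndet$. Then $\eta\ne0$ in \eqref{neg}. Suppose that $\eta_2\ne0$; the case $\eta_1\neq0$ is symmetric. Let $\sigma_n$ be the automorphism $U\mapsto U$, $V\mapsto U^nV$. It preserves $\ft$, and it satisfies $\delta_1\sigma_n=\sigma_n(\delta_1+n\delta_2)$ and $\delta_2\sigma_n=\sigma_n\delta_2$. Applied entrywise, it preserves Riemannian metrics and commutes with the formation of $\ndet$ and of the triple. So the total curvature of $\sigma_n(g)$ is
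\[
-\frac\pi2B_\tau\big((\eta_1+n\eta_2,\eta_2),(\eta_1+n\eta_2,\eta_2)\big),
\]
which tends to $-\infty$ with $n$. Finally, any Riemannian metric is joined to the flat one by the path of Riemannian metrics with data $((1-t)i+t\tau_g,\,k^t)$. The total curvature is continuous along this path, so all intermediate values occur.
\end{proof}

\begin{remark}\rm
The failure in (iv) is invisible at low orders of perturbation theory. Let $g=\diag(e^{\varepsilon x},e^{\varepsilon y})$ with $x,y$ selfadjoint. By \eqref{factor} we have $k^2e^{\varepsilon x}k^2=e^{-\varepsilon y}$. For $\nu=\ndet$, the Campbell-Hausdorff formula then gives $w=1+\frac{\varepsilon^3}{48}[x-y,[x,y]]+O(\varepsilon^4)$. By \eqref{neg},
\[
T(g,\ndet)=-\frac{\pi\varepsilon^6}{9216}\sum_{j=1}^2\big\|\delta_j\big([x-y,[x,y]]\big)\big\|_{\mathcal H_0}^2+O(\varepsilon^7).
\]
\end{remark}

\subsection{Uniqueness of the densities $\nu_\pm$.}

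Write the real metrics near the flat one as
\[
g_X=1+\begin{pmatrix}X_1&X_3\\X_3&X_2\end{pmatrix},
\]
with $X_l\in\A$ selfadjoint and of small norm. Consider power series $N=\sum_uc_uX^u$, summed over the words $u$ in three noncommuting variables, such that $\sum|c_u|\lambda^{|u|}<\infty$ for some $\lambda>0$. These form an algebra which contains the inverse and the square root of each element with positive constant term. A {\it universal density} is such a series with $N(0)>0$ which takes selfadjoint values at small selfadjoint $X$.

The densities $\ndet$ and $\nsp$ are universal, and so are $\nu_\pm$. For the latter, note that when $a$ is near $1$, the column $v_+$ in the proof of Lemma \ref{normal} is $\frac1{2\pi i}$ times the integral of \eqref{compan} over the circle $|t-i|=\frac12$. Expanding $p(t)^{-1}$ in a Neumann series, we obtain series for $w$ and $Z_-$. Then \eqref{factor} gives $i\rho_-=a^{11}Z_--a^{12}$, and $\rho_+=\rho_-+2w$.

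\begin{theorem}\label{unique}
A universal density $N$ satisfies $T(g_X,N(X))=0$ for all small selfadjoint $X$ if and only if it is a constant multiple of $\nu_+$ or of $\nu_-$. In particular, no universal density invariant under the reflection $X_3\mapsto-X_3$ has this property.
\end{theorem}

\begin{proof}
If $N$ is a multiple of $\nu_\pm$, then $\rho_\pm$ is a scalar and $T=0$. Suppose that $T$ vanishes identically but $N$ is a multiple of neither. Then both series $\rho_\pm=\pm N^{1/2}\nu_\pm^{-1}N^{1/2}$ are nonconstant. Let $f_\pm\neq0$ be their homogeneous parts of lowest positive degree $d_\pm$.

Apply Theorem \ref{total} to $g_{\varepsilon X}$, for any selfadjoint $X\in\A^3$. As $\varepsilon\to0$ we have $\tau\to i$, $w\to N(0)$ and $S_\tau^{-1}\to\frac12$, while
\[
\delta_j(\rho_\pm)=\varepsilon^{d_\pm}\delta_j(f_\pm(X))+O(\varepsilon^{d_\pm+1}).
\]
The real part of the coefficient of $\varepsilon^{d_++d_-}$ yields
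\begin{equation}\label{lead}
\sum_{j=1}^2\ft\big(\delta_j(f_+(X))\,\delta_j(f_-(X))\big)=0 .
\end{equation}

Let $n\to\infty$ along a sequence with $e^{2\pi in\theta}\to1$, so that $\|[U^n,x]\|\to0$ for all $x\in A_\theta$. Put $c_n=U^n+U^{-n}$ and $s_n=U^n-U^{-n}$. For selfadjoint $H\in\A^3$ let
\[
X^{(n)}=X+\frac1{2\sqrt n}(Hc_n+c_nH).
\]
Denote by $f'_\pm(X;H)$ the derivative of $f_\pm$ at $X$ in the direction $H$. In norm,
\[
n^{-1/2}\delta_1\big(f_\pm(X^{(n)})\big)=s_nf'_\pm(X;H)+o(1),\qquad n^{-1/2}\delta_2\big(f_\pm(X^{(n)})\big)=o(1).
\]
Also $\ft(s_n^2x)\to-2\,\ft(x)$ for every $x\in\A$. Dividing \eqref{lead} for $X^{(n)}$ by $n$, we get in the limit
\[
\ft\big(f'_+(X;H)\,f'_-(X;H)\big)=0 .
\]
This polynomial identity extends to non-selfadjoint $X$ and $H$. By Kaplansky's density theorem it holds in the weak closure of $\A$, which contains matrix algebras of all sizes. So it holds for matrices, with their usual trace.

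Given square matrices $X_1,X_2,X_3,\kappa$ of the same size, apply the identity at $X\oplus0$ in the direction $H=[K,X\oplus0]$, where $K=\left(\begin{smallmatrix}0&\kappa\\1&0\end{smallmatrix}\right)$. The derivatives are $[K,f_\pm(X)\oplus0]$, and we obtain
\[
\operatorname{tr}\big((f_+f_-+f_-f_+)(X)\,\kappa\big)=0 .
\]
Thus $f_+f_-+f_-f_+$ vanishes on all matrices, so it is the zero polynomial. Let $u_\pm$ be the lexicographically largest word in $f_\pm$, with coefficient $c_\pm\ne0$. The larger of the words $u_+u_-$ and $u_-u_+$ occurs in $f_+f_-+f_-f_+$ with coefficient $c_+c_-$ or $2c_+c_-$. This is a contradiction.

The reflection exchanges $\nu_+$ and $\nu_-$. If a multiple of one of them were invariant, then $\nu_+=\nu_-$. But $g_X$ is not Riemannian when $X_1=0$ and $[X_2,X_3]\ne0$, and then $\nu_+\ne\nu_-$ by Lemma \ref{riem}.
\end{proof}

\subsection{Dirac operators.}

\begin{theorem}\label{dirac}
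Let $e_1,e_2\in\A$ be such that $e_1\xi_1+e_2\xi_2$ is invertible for all real $\xi\ne0$. Put $Z=e_1^{-1}e_2$, and for $f\in\A$ let $D_f=e_1\delta_1+e_2\delta_2+f$.
\begin{enumerate}
\item[(i)] If the spectrum of $Z$ lies in the upper half plane or in the lower half plane, then $T(D_f^*D_f)=T(D_fD_f^*)=0$ for every $f$.
\item[(ii)] Otherwise there is an $f$ with $T(D_f^*D_f)+T(D_fD_f^*)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We can write
\[
D_f=e_1(\delta_1+Z\delta_2+f')=(\delta_1+e_1Ze_1^{-1}\delta_2+f'')\,e_1
\]
with $f',f''\in\A$. So Proposition \ref{product} applies to both products, with $W=0$.

(ii) The element $Z$ has no real spectrum, and its Riesz idempotent $\Pi$ for the upper half plane is neither $0$ nor $1$. Since $A_\theta$ is simple, there is $\psi\ne0$ in $\Pi\A(1-\Pi)$. Put
\[
y=\int_\R(t+Z)^{-1}\psi\,(t+Z)^{-1}dt\in\Pi\A(1-\Pi).
\]
The principal value of $\int_\R(t+Z)^{-1}dt$ is $i\pi(1-2\Pi)$, so $Zy-yZ=2\pi i\psi$ and $y\ne0$. Let $\phi=\psi+(1-\Pi)y^*\Pi$ and $f=\varepsilon e_1\phi$. Differentiating the formula of Lemma \ref{var} once more, we find that $T(D_f^*D_f)$ and $T(D_fD_f^*)$ have the same second derivative in $\varepsilon$, namely
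\[
\operatorname{Re}\int_{S^1}\ft\Big(\big(\phi\,(\omega_1+Z\omega_2)^{-1}\big)^2\Big)d\omega
=2\operatorname{Re}\int_\R\ft\Big(\big(\phi\,(t+Z)^{-1}\big)^2\Big)dt=4\,\ft(y^*y)>0 .
\]
Hence their sum is not identically zero.
\end{proof}

The idempotent $\Pi$ depends continuously on $(e_1,e_2)$. So (i) applies to every frame that can be deformed to a constant one through elliptic frames. The Dirac operators of \cite{DS1,DS2} have their coefficients in the commutant, and conjugation by $x\mapsto x^*$ brings them to the form $\left(\begin{smallmatrix}0&D_f^*\\D_f&0\end{smallmatrix}\right)$. Thus, for all such frames, the Gauss-Bonnet property conjectured in \cite{DS2} holds exactly, and it persists under odd zeroth order perturbations with coefficients in the same algebra as the frame. Case (ii) occurs for $e_1=1$ and $e_2=i(2p-1)$, where $p\in\A$ is a nontrivial projection.

\begin{remark}\rm
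The proof of Theorem \ref{total} does not use the irrationality of $\theta$. For $\theta=0$ and a real metric, the four densities $\nu_+$, $\nu_-$, $\nsp$, $\ndet$ all equal $\sqrt{\det g}$, and the theorem becomes
\[
T(g,\nu)=-\frac\pi4\,\ft\Big(\sqrt{\det g}\;\big|d\log\big(\nu/\sqrt{\det g}\big)\big|_g^2\Big).
\]
This is the classical value for a weighted Laplacian on a torus. For $\nu=\sqrt{\det g}$ it is the ordinary Gauss-Bonnet theorem.
\end{remark}

\end{document}
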